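\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ex}{\mathbf{E}\,}
\newcommand{\pr}{\mathbf{P}}

\title{Planar graphs with minimum degree two and three:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Noy and Ramos determined the asymptotic number of connected planar graphs with minimum degree at least two and at least three. We prove both estimates by one short argument, in which analytic continuation is obtained by pruning pendant wheels. We also prove by direct counting their theorem on the largest tree attached to the core of a random planar graph, and locate the size of this tree up to a bounded error.
\end{abstract}

\section{Introduction}

The purpose of this paper is to simplify the enumeration of planar graphs with a lower bound on the degrees. Graphs are simple and labelled, and generating functions are exponential. As in \cite{NR}, a \emph{$d$-graph} is a connected graph all of whose degrees are at least $d$. A connected graph that is not a tree has a unique maximal subgraph which is a 2-graph, called its \emph{core}, and consists of the core with a rooted tree attached at each vertex.

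Write $c_n$, $h_n$ and $k_n$ for the numbers of connected planar graphs, planar 2-graphs and planar 3-graphs on $n$ vertices, and $C(x)$, $H(x)$, $K(x)$ for their generating functions. Gim\'enez and Noy \cite{GN} proved that
\begin{equation}\label{eq:cn}
c_n\sim \kappa\, n^{-7/2}\rho^{-n}n!,\qquad \rho^{-1}\approx 27.2269,\quad \kappa\approx0.4104\cdot10^{-5}.
\end{equation}
Starting from their analysis, Noy and Ramos \cite{NR} obtained
$$
h_n\sim\kappa_2\,n^{-7/2}\gamma_2^n\,n!,\qquad k_n\sim\kappa_3\,n^{-7/2}\gamma_3^n\,n!,
$$
with explicit constants. We prove these estimates, with the same constants and from the same starting point.

Both $H$ and $K$ have the form $C(A(x),B(x))+E(x)$, where the second variable of $C$ marks edges and $A,B,E$ are elementary. This determines their behaviour on the positive axis. The difficulty is to exclude other singularities on the circle of convergence: the substituted series have coefficients of both signs, and carry part of this circle outside the domain of convergence of $C$. In \cite{NR} this is handled for $H$ through an implicit equation involving 2-connected graphs, and for $K$ through a system of three such equations and the eigenvalues of its Jacobian.

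We replace both arguments with one observation. If we repeatedly prune pendant wheels with four or five vertices, just as one prunes leaves to reach the core, then $H'$ and $K'$ are expressed through \emph{positive} substitutions of aperiodic series. The triangle inequality then excludes all other singularities. We also derive the formula for $K$ by inclusion--exclusion, which avoids the kernels, weighted multigraphs and infinitely many variables of \cite{NR}.

The use of inclusion--exclusion here is not new: as noted in \cite{NR}, Jackson and Reilly \cite{JR} found an equivalent formula in this way. Pendant copies of a fixed graph are a standard tool since McDiarmid, Steger and Welsh \cite{MSW}, and so is the triangle inequality for aperiodic compositions; see \cite[Lemma IV.1]{FS} and \cite[Section 2]{CFGMN}. The closest precedent we know for the pruning is the composition method of Bender, Canfield and Richmond \cite{BCR}, which McDiarmid \cite{McD} developed to show, among other things, that $nh_{n-1}/h_n$ converges.

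The other principal result of \cite{NR} concerns the number $L_n$ of vertices in the largest tree attached to the core of a random connected planar graph. It states that $L_n\sim\log n/\log(1/(e\rho))$ in probability and in expectation, and it is proved there by adapting a general theorem on maximum degrees, based on the first two moments. We compute two moments directly from (\ref{eq:cn}). At no extra cost, this shows that
$$
L_n-\frac{\log n-\frac32\log\log n}{\log(1/(e\rho))}
$$
is bounded in probability.

Section~\ref{sec:prelim} states the results we quote. Section~\ref{sec:equations} contains the two decompositions of 2-graphs and 3-graphs, and Section~\ref{sec:graphs} the proofs of the two theorems. A few remarks close the paper.

\section{Preliminaries}\label{sec:prelim}

From \cite{FS} we use Lagrange inversion and Pringsheim's theorem, by which a series with non-negative coefficients and finite positive radius of convergence $r$ is singular at $r$. We also use the following case of \cite[Corollary VI.1]{FS}. Its hypotheses give analyticity in a $\Delta$-domain by compactness.

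\begin{theorem}[Transfer Theorem]\label{th:transfer}
Let $f(x)$ have radius of convergence $r$ and continue analytically to every point $x\ne r$ with $|x|=r$. Suppose that near $r$ it is a convergent power series in $Z=\sqrt{1-x/r}$, whose first non-zero odd term is $f_5Z^5$. Then
$$
[x^n]f(x)\sim \frac{f_5}{\Gamma(-5/2)}\,n^{-7/2}r^{-n}.
$$
\end{theorem}

Let $C(x,y)$ count connected planar graphs, with $x$ marking vertices and $y$ edges. For $y>0$ let $\rho(y)$ be its radius of convergence in $x$, so that $\rho=\rho(1)$. Besides (\ref{eq:cn}), the only enumerative fact about planar graphs that we quote is the local expansion from \cite[Section 5, proofs of Theorems 2 and 3]{GN}.

\begin{theorem}[Gim\'enez and Noy]\label{th:GN}
The function $\rho(y)$ is positive and analytic for $y>0$. Near each point $(\rho(y_0),y_0)$ with $y_0>0$, the series $C(x,y)$ is given by an analytic function of $X=\sqrt{1-x/\rho(y)}$ and $y$ of the form
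$$
C(x,y)=C_0(y)+C_2(y)X^2+C_4(y)X^4+C_5(y)X^5+\cdots,
$$
where $C_5(y_0)<0$. In (\ref{eq:cn}) one has $\kappa=C_5(1)/\Gamma(-5/2)$.
\end{theorem}

A planar graph on $n$ vertices has between $0$ and $3n$ edges. Hence $\rho(y)$ is non-increasing and $y^3\rho(y)$ is non-decreasing, and so
\begin{equation}\label{eq:mu}
0\le\mu(y):=-\frac{y\rho'(y)}{\rho(y)}\le3,\qquad\quad \rho(y)\le\frac{\rho}{y^{3}}\quad\text{for } y\le1.
\end{equation}

\section{Equations for 2-graphs and 3-graphs}\label{sec:equations}

To treat both classes together, let $d\in\{2,3\}$ and put $F_2=H$, $F_3=K$. We give two equations for $F_d$. The first is explicit but has signs, and the second is positive but not explicit.

\paragraph{Inclusion--exclusion.}
Define
\begin{align*}
A_2(x)&=xe^{-x}, & A_3(x)&=xe^{(x^2-2x)/(2+2x)},\\
B_2(x)&=1, & B_3(x)&=2e^{-x/(1+x)}-1,\\
E_2(x)&=-x+\frac{x^2}{2}, & E_3(x)&=-x+\frac{x^2}{2+2x}+\sum_{j\ge3}\frac{(-x)^j}{2j}.
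\end{align*}

\begin{lemma}\label{le:signed}
As formal power series,
\begin{equation}\label{eq:signed}
F_d(x)=C(A_d(x),B_d(x))+E_d(x).
\end{equation}
\end{lemma}

\begin{proof}
In a connected planar graph, colour white an arbitrary set of vertices of degree less than $d$, and colour the others black. Give weight $x$ to black vertices and $-x$ to white ones. If the graph has $n$ vertices, $j$ of them of degree less than $d$, its colourings have total weight $(1-1)^jx^n$. So $F_d$ is the generating function of coloured graphs, which we now count according to their black vertices.

Let $d=2$. A graph without black vertices is a single vertex or a single edge, and these give $E_2$. Any other is a connected planar black graph with a set of white leaves at each vertex, and these give $C(xe^{-x},1)$.

Let $d=3$. The graphs without black vertices are the paths and the cycles, which give $E_3$. In any other graph, each component of the white subgraph is a path, joined at its ends to black vertices by one or two edges. Non-empty oriented white paths have generating function $s=-x/(1+x)$. There are three kinds of component:
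\begin{itemize}
\item[(a)] a path joined by one edge to a black vertex, counted by $s$;
\item[(b)] a path joined by two edges to the same black vertex, counted by $-xs/2$, since it is unoriented and has at least two vertices;
\item[(c)] a path joined to two different black vertices, counted by $s$.
\end{itemize}
Form a simple graph on the black vertices, making two of them adjacent if they are joined by an edge or by a path of kind (c). It is connected and planar if and only if the coloured graph is. To recover the coloured graph, we give each vertex a set of paths of kinds (a) and (b), and we replace each edge with an optional edge and a set of paths of kind (c), not both absent. Thus a vertex contributes $xe^{s-xs/2}=A_3$, and an edge contributes $2e^s-1=B_3$.
\end{proof}

\paragraph{Pruning wheels.}
In a connected graph rooted at a vertex, each block has a unique vertex nearest to the root, its \emph{base}. Call a block a \emph{wheel} if it consists of a cycle of length three or four together with the base, which is joined to all the vertices of the cycle. With the base unlabelled, wheels are counted by $p(x)=x^3/6+x^4/8$.

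A \emph{wheel tree} is a rooted connected graph all of whose blocks are wheels; the single vertex is the trivial wheel tree. A wheel tree is a root carrying a set of wheels, with a wheel tree at each vertex of their cycles. The generating function therefore satisfies
$$
W(x)=xe^{p(W(x))}=x+\frac{x^4}{6}+\frac{x^5}{8}+\cdots.
$$
It converges for $|x|<1/2$, since Lagrange inversion gives
$$
[x^n]W(x)=\frac1n[u^{n-1}]e^{np(u)}\le e^{np(1)}<2^n.
$$

\begin{lemma}\label{le:positive}
There is a power series $P_d(u,v)$ with non-negative coefficients such that
\begin{equation}\label{eq:positive}
xF_d'(x)=P_d\bigl(W(x),\,W(x)-x\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Call a wheel \emph{pendant} if its cycle meets no other block. Given a rooted connected planar graph $G$, delete the cycles of pendant wheels one at a time, until we reach a rooted graph $S$ with no pendant wheel. The order is irrelevant, since a block disappears exactly when it and all the blocks below it in the rooted block tree are wheels. The graph $G$ consists of $S$ with a wheel tree attached at each vertex. Conversely, if $S$ is any rooted connected planar graph with no pendant wheel, attaching arbitrary wheel trees produces a planar graph that prunes back to $S$.

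In a non-trivial wheel tree every vertex, including the root, has degree at least three. Hence $G$ is a $d$-graph if and only if every vertex of degree less than $d$ in $S$ receives a non-trivial wheel tree. So we take for $P_d$ the generating function of the graphs $S$, where $v$ marks vertices of degree less than $d$ and $u$ marks the others.
\end{proof}

\begin{corollary}\label{cor:circle}
If $F_d$ has radius of convergence $r\in(0,1/2)$, then it continues analytically to every point $x\neq r$ with $|x|=r$.
\end{corollary}

\begin{proof}
All the series in (\ref{eq:positive}) have non-negative coefficients, so $P_d$ converges at $(W(x),W(x)-x)$ for $0<x<r$. Letting $x\to r$, we see that $P_d$ is analytic in the polydisc
$$
|u|<W(r),\qquad |v|<W(r)-r.
$$
Now let $|x|\le r$ and $x\ne r$. Either $|x|<r$, or $x^4$ and $x^5$ have different arguments. In both cases the triangle inequality gives $|W(x)-x|<W(r)-r$, and hence also $|W(x)|<W(r)$. Thus the right-hand side of (\ref{eq:positive}) is analytic at $x$. This continues $F_d'$, and therefore $F_d$, to the required points.
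\end{proof}

\section{Planar graphs}\label{sec:graphs}

\subsection{Planar 2-graphs and 3-graphs}

The constants in the estimates are expressed through the function
$$
D_d(x)=\frac{A_d(x)}{\rho(B_d(x))}.
$$

\begin{theorem}\label{th:main}
For $d=2,3$ the equation $D_d(x)=1$ has a unique root $r_d$ in $(0,1/10)$, and
$$
h_n\sim\kappa_2\,n^{-7/2}\gamma_2^n\,n!,\qquad k_n\sim\kappa_3\,n^{-7/2}\gamma_3^n\,n!,
$$
where
$$
\gamma_d=\frac1{r_d},\qquad
\kappa_d=\frac{C_5(B_d(r_d))}{\Gamma(-5/2)}\,\bigl(r_dD_d'(r_d)\bigr)^{5/2}>0.
$$
\end{theorem}

For $d=2$ the formulas read $r_2e^{-r_2}=\rho$ and $\kappa_2=\kappa(1-r_2)^{5/2}$. In both cases they are the expressions found in \cite{NR}, where they are evaluated as
$$
\gamma_2\approx26.2076,\quad \kappa_2\approx0.3724\cdot10^{-5},\qquad
\gamma_3\approx21.3102,\quad \kappa_3\approx0.3107\cdot10^{-5}.
$$

\begin{proof}
We drop the index $d$, and begin by locating the root. Note that
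$$
\frac{A_3'}{A_3}=\frac1x+\frac12-\frac{3}{2(1+x)^2},\qquad
B_3'=-\frac{2e^{-x/(1+x)}}{(1+x)^2}.
$$
So for both values of $d$ and $0<x\le1/10$ we have
$$
A\ge xe^{-x},\qquad \frac{A'}{A}\ge\frac1x-1\ge9,\qquad -2\le B'\le0,\qquad \frac45\le B\le1.
$$
Together with (\ref{eq:mu}) and $\rho^{-1}>27$, this gives
$$
\frac{D'}{D}=\frac{A'}{A}+\mu(B)\frac{B'}{B}\ge9-\frac{15}{2}>0,\qquad
D(1/10)\ge\frac{9}{100}\Bigl(\frac45\Bigr)^3\cdot27>1.
$$
As $D(0)=0$, the root $r$ exists and is unique, and $D'(r)>0$.

For $0\le x<r$ we have $A(x)<\rho(B(x))$. Since $\rho(y)$ is continuous, the series $C$ converges absolutely in a neighbourhood of $(A(x),B(x))$. Also $E$ is analytic for $|x|<1$. Hence the right-hand side of (\ref{eq:signed}) is analytic along $[0,r)$. By Pringsheim's theorem, $F$ has radius of convergence at least $r$, and (\ref{eq:signed}) holds on $[0,r)$.

Next put $x=r(1-Z^2)$ with $Z>0$ small, and apply Theorem~\ref{th:GN} with $y_0=B(r)$. Since $r$ is a simple root of $1-D$,
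$$
X=\sqrt{1-D(x)}=\sqrt{rD'(r)}\;Z+O(Z^3)
$$
is an odd analytic function of $Z$, whereas $B(x)$ and $E(x)$ are even ones. By (\ref{eq:signed}), $F$ is therefore given near $r$ by a convergent power series in $Z$, whose first non-zero odd term is
$$
C_5(B(r))\,\bigl(rD'(r)\bigr)^{5/2}Z^5.
$$
In particular, the radius of convergence of $F$ is exactly $r$. By Corollary~\ref{cor:circle} there is no other singularity on $|x|=r$, and Theorem~\ref{th:transfer} gives the estimates.
\end{proof}

\subsection{The largest tree attached to the core}

Choose a connected planar graph on $n$ vertices uniformly at random. Let $L_n$ be the number of vertices, root included, in the largest tree attached to its core, with $L_n=0$ if the graph is a tree. Put
$$
q=e\rho<1,\qquad \ell_n=\frac{\log n-\frac32\log\log n}{\log(1/q)}.
$$

\begin{theorem}\label{th:tree}
The difference $L_n-\ell_n$ is bounded in probability. Moreover,
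$$
\frac{L_n}{\log n}\to\frac1{\log(1/q)}\approx0.4340\quad\text{in probability},\qquad
\ex L_n\sim\frac{\log n}{\log(1/q)}.
$$
\end{theorem}

\begin{proof}
By (\ref{eq:cn}) and Stirling's formula,
$$
a_n:=\frac{c_n\rho^n}{n!}\sim\kappa n^{-7/2},\qquad
t_k:=\frac{k^{k-1}\rho^k}{k!}\sim\frac{q^k}{\sqrt{2\pi}\,k^{3/2}}.
$$

\smallskip\noindent\textit{Upper bound.}
A graph with a distinguished attached tree on $j+1\ge2$ vertices is determined by the $j$ non-root vertices of the tree, a connected planar graph on the other $n-j$ vertices, the root, and the tree. So the expected number of such trees is at most
$$
\binom nj\frac{c_{n-j}}{c_n}\,(n-j)(j+1)^{j-1}\le e\,nt_j\frac{a_{n-j}}{a_n}
=O\biggl(nt_j\Bigl(\frac n{n-j}\Bigr)^{7/2}\biggr).
$$
If $1\le k\le n/2$ and $j=k+i<n$ with $i\ge0$, then $t_j=O(t_kq^i)$ and $n/(n-j)\le2(n-k)/(n-j)\le2(i+1)$. Summing over $i$, we get
\begin{equation}\label{eq:tail}
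\pr(L_n>k)=O(nt_k)\qquad\text{uniformly for }1\le k\le n/2.
\end{equation}

\smallskip\noindent\textit{Lower bound.}
Let $k=k(n)$ satisfy $nt_k\to\infty$, so that $k=O(\log n)$. Call a set of $k$ vertices a \emph{branch} if it induces a tree and is joined to the rest of the graph by exactly one edge, and let $N$ be the number of branches. For $n>2k$, two different branches are cut off by different bridges, whose removal leaves three components in a row. The two branches are not nested and do not cover the graph, so they are the two end components, and both hang from the middle one. As there are $k^{k-1}$ rooted trees on $k$ vertices, counting as above gives
\begin{align*}
\ex N&=(n-k)\,t_k\frac{a_{n-k}}{a_n}\sim nt_k,\\
\ex N(N-1)&=(n-2k)^2\,t_k^2\frac{a_{n-2k}}{a_n}\sim(nt_k)^2.
\end{align*}
Hence $\pr(N>0)\ge(\ex N)^2/\ex N^2\to1$. The graph is a tree with probability $n^{n-2}/c_n\to0$. If it is not a tree, every branch is disjoint from the core and lies in a single attached tree. Thus $\pr(L_n>k)\to1$.

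\smallskip\noindent\textit{Conclusion.}
For $k\sim\ell_n$ we have $nt_k=\Theta(q^{k-\ell_n})$. The two bounds therefore show that $\pr(|L_n-\ell_n|>\omega)\to0$ whenever $\omega\to\infty$ and $\omega=o(\log n)$. This proves the statements in probability, and implies $\ex L_n\ge(1-o(1))\ell_n$. Finally, by (\ref{eq:tail}),
\[
\ex L_n=\sum_{k=0}^{n-1}\pr(L_n>k)
\le\ell_n+1+O\Bigl(\sum_{k\ge\ell_n}nt_k\Bigr)+O\bigl(n^2t_{\lfloor n/2\rfloor}\bigr)=\ell_n+O(1).\qedhere
\]
\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{th:main} uses the singular expansion of $C(x,y)$ at just one positive point for each $d$. The rest of the circle of convergence is controlled by Lemma~\ref{le:positive}, where nothing about $P_d$ matters except the sign of its coefficients. Two sizes of wheel are needed: with $K_4$ alone, $W(x)/x$ would be a series in $x^3$, and the points $re^{\pm2\pi i/3}$ would not be excluded.

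The proof of Theorem~\ref{th:tree} applies to any class of connected graphs that is closed under adding and deleting leaves and satisfies an estimate $c_n\sim\kappa n^{-\alpha}\rho^{-n}n!$ with $\alpha\ge0$ and $\rho<1/e$.

The paper \cite{NR} also treats planar maps, Gaussian limit laws and degree distributions. We have not revisited those results.

\end{document}
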